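\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\capacity}{\operatorname{Cap}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\EL}{\textnormal{(EL$_q$)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Extremal length and Lane--Emden inequalities]{An Exact Extremal Length Criterion for Lane--Emden Inequalities on Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Liouville theorem for $-\Delta_pu\ge\sigma u^q$, $q>p-1$, on weighted graphs under a hypothesis of extremal length type. For $-\Delta u\ge u^q$, it asks for a square-summable edge function $\omega\ge0$ such that
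\[
\sum_{n\ge1}n^{\frac2q-1}\Bigl(\sum_{k\ge n}\omega(e_k)\Bigr)^{2-\frac2q}=\infty
\]
along every infinite path $(e_k)$. This is strictly weaker than the integral volume and capacity conditions of Gu, Hao, Huang and Sun. The theorem needs neither completeness nor local finiteness.

On locally finite graphs the hypothesis is necessary and sufficient for nonexistence on all graphs obtained by lowering weights and splitting vertices. For the graph distance, lowering weights alone gives the same critical exponent, but an example shows that splitting is needed at the critical exponent itself. Applications concern $s$-parabolic graphs, sphere packings, trees and manifolds.
\end{abstract}

\maketitle

\section{Introduction}

In $\mathbb R^d$, $d\ge3$, the inequality $-\Delta u\ge u^q$ with $q>1$ has a positive solution exactly when $q>d/(d-2)$. On a general space one looks for a geometric quantity that replaces $d$, and the usual choice is volume growth. Sharp pointwise volume bounds were found by Grigor'yan and Sun \cite{GS} on manifolds and by Gu, Huang and Sun \cite{GHS} on graphs. An integral test was conjectured by Grigor'yan, Sun and Verbitsky \cite{GSV}.

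Gu, Hao, Huang and Sun \cite[Theorem 1.5]{GHHS} proved this test on locally finite graphs. They showed that $-\Delta u\ge\sigma u^q$, $\sigma>0$, has no positive solution if
\begin{equation}\label{old-volume}
\int_1^\infty\frac{r^{2q-1}}{\nu(B_r)^{q-1}}\,dr=\infty,
\end{equation}
where $\nu=\sigma\mu$ and $B_r$ are the balls of a complete $\nu$-adapted path metric. Their strongest geometric criterion \cite[Corollary 6.14]{GHHS} replaces \eqref{old-volume} by
\begin{equation}\label{old-capacity}
\int_1^\infty r\,\capacity(B_r)^{1-q}\,dr=\infty.
\end{equation}
Tests of this kind have since been obtained for the graph $p$-Laplacian \cite{GHHSp}, for systems \cite{GHHSs}, on complete manifolds \cite{QS}, for fractional Laplacians \cite{Ch}, and on metric graphs \cite{LLS}.

On a general graph these tests are only sufficient, and they give no information when balls have large volume and capacity. We replace balls by paths. This gives a weaker hypothesis, and the new hypothesis admits a converse.

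By a weighted graph $(V,\mu)$ we mean a countably infinite connected graph without loops, with edge set $E$ and symmetric weights $\mu_e=\mu_{xy}>0$ such that $\mu(x):=\sum_{y\sim x}\mu_{xy}<\infty$. Let $p>1$, $q>p-1$, $0\le\sigma\not\equiv0$ and $\nu=\sigma\mu$. We consider
\begin{equation}\label{main}
-\Delta_pu\ge\sigma u^q\quad\text{in }V,
\end{equation}
where
\[
\Delta_pu(x)=\frac1{\mu(x)}\sum_{y\sim x}\mu_{xy}|u(y)-u(x)|^{p-2}\bigl(u(y)-u(x)\bigr).
\]
For a solution, this series is required to converge absolutely. A length function $\rho\ge0$ on ordered pairs of neighbors is \emph{adapted} if
\begin{equation}\label{adapted}
\sum_{y\sim x}\mu_{xy}\rho(x,y)^p\le\nu(x),\qquad x\in V.
\end{equation}
The basic case is $\sigma\equiv\rho\equiv1$. Throughout,
\[
\alpha=\frac{p(p-1)}q\in(0,p),\qquad \beta=\frac{q-p+1}{p-1},\qquad \kappa=\frac{q-p+1}p .
\]

A \emph{path} is an infinite sequence $\gamma=(x_0\sim x_1\sim\cdots)$, with repetitions allowed. We write
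\[
e_n=\{x_n,x_{n+1}\},\qquad \ell_n=\rho(x_n,x_{n+1}),\qquad s_n=1+\ell_0+\dots+\ell_n .
\]
For $\omega:E\to[0,\infty)$, set
\[
T_{\gamma,\omega}(r)=\sum_{n:\,s_n\ge r}\omega(e_n),\qquad
J(\gamma,\omega)=\int_0^\infty r^{\alpha-1}\,T_{\gamma,\omega}(r)^{p-\alpha}\,dr .
\]
Our hypothesis is the following.
\begin{quote}
\EL\quad There is $\omega\ge0$ with $\sum_e\mu_e\omega(e)^p<\infty$ such that $J(\gamma,\omega)=\infty$ for every path $\gamma$.
\end{quote}
For $p=2$ and $\rho\equiv1$, this is the condition in the abstract. The classical extremal length test for $p$-parabolicity \cite{Du,Ya} requires every path to have infinite $\omega$-length. Condition \EL{} only requires the tails of this length not to decay too fast.

\begin{theorem}\label{thm:liouville}
Let $(V,\mu)$ be a weighted graph and let $\rho$ be adapted. If \EL{} holds, then zero is the only nonnegative solution of \eqref{main}.
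\end{theorem}

Here the graph need not be locally finite, $\sigma$ may have zeros, and $\rho$ need not be symmetric or define a complete metric.

To state the converse, we say that a weighted graph $(V',\mu')$ is \emph{dominated} by $(V,\mu)$ if there is a map $\pi:V'\to V$ that sends edges to edges and satisfies
\[
\sum_{e':\,\pi(e')=e}\mu'_{e'}\le\mu_e,\qquad e\in E.
\]
Thus one may delete edges, lower weights and split vertices, sharing the weight of each edge among its copies. If $\pi$ is injective, we call $(V',\mu')$ a \emph{subnetwork}. We give $V'$ the lengths $\rho'(x,y)=\rho(\pi x,\pi y)$ and the smallest potential for which they are adapted. The inequality on $V'$ is then
\begin{equation}\label{dominated}
-\Delta'_pu\ge\sigma'u^q,\qquad \sigma'(x)=\frac1{\mu'(x)}\sum_{y\sim x}\mu'_{xy}\rho'(x,y)^p .
\end{equation}
If $\rho\equiv1$, then $\sigma'\equiv1$.

\begin{theorem}\label{thm:exact}
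Let $(V,\mu)$ be locally finite, and let $\rho$ be positive and symmetric. The following are equivalent:
\begin{enumerate}
\item[(I)] Condition \EL{} holds.
\item[(II)] On no graph dominated by $(V,\mu)$ does \eqref{dominated} have a positive solution.
\item[(III)] On no locally finite tree dominated by $(V,\mu)$ does \eqref{dominated} have a positive solution.
\end{enumerate}
\end{theorem}

\begin{remark}
Upper bounds on volume growth pass to dominated graphs, and so does \EL. By Theorem \ref{thm:exact}, \EL{} is the weakest sufficient condition for nonexistence that is inherited in this way. No inherited condition can characterize nonexistence on the single graph $(V,\mu)$: the graph of \cite[Example 7.2]{GHHS} has no positive solution, but it contains a regular tree, which has one. For a single graph and $p=2$, there is instead the Green function test of \cite[Theorem 1.1]{GHHS}.
\end{remark}

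It is natural to ask whether subnetworks suffice in (II). They do after an arbitrarily small increase of $q$, but not in general.

\begin{theorem}\label{thm:sub}
Let $\rho\equiv1$.
\begin{enumerate}
\item[(i)] If $(V,\mu)$ is locally finite and \EL{} fails, then for every $q'>q$ the inequality $-\Delta'_pu\ge u^{q'}$ has a positive solution on some subnetwork.
\item[(ii)] For $p=2$ and every $q>1$, there is a locally finite graph on which \EL{} fails, although $-\Delta'u\ge u^q$ has no positive solution on any subnetwork.
\end{enumerate}
\end{theorem}

For a locally finite graph with $\rho\equiv1$, let $q_*$ be the supremum of the $q$ for which \EL{} holds, with $q_*=p-1$ if there are none. By Theorems \ref{thm:exact} and \ref{thm:sub}, no subnetwork has a positive solution for $q<q_*$, and some subnetwork has one for $q>q_*$.

We next list conditions that imply \EL. Fix $o$ with $\nu(o)>0$. Let $d_\rho(o,x)$ be the infimum of the $\rho$-lengths of finite paths from $o$ to $x$, and put $B_r=\{x:d_\rho(o,x)\le r\}$. For $s>1$ and finite $B$, let $\capacity_s(B)$ be the infimum of $\sum_e\mu_e|\nabla_ef|^s$ over finitely supported $f$ equal to one on $B$. Here $|\nabla_ef|=|f(x)-f(y)|$ for $e=\{x,y\}$. The graph is \emph{$s$-parabolic} if $\capacity_s(\{o\})=0$. A family of paths is \emph{null} if all its members have infinite $\omega_0$-length for one $\omega_0\in\ell^p(E,\mu)$.

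\begin{corollary}\label{cor:tests}
Let $\rho$ be adapted. Each of the following implies \EL, and hence that zero is the only nonnegative solution of \eqref{main}.
\begin{enumerate}
\item[(a)] The paths of finite $\rho$-length form a null family, and
\[
\int_1^\infty r^{\frac{pq}{p-1}-1}\nu(B_r)^{-\beta}\,dr=\infty.
\]
\item[(b)] The balls $B_r$ are finite, and $\int_1^\infty r^{p-1}\capacity_p(B_r)^{-\beta}\,dr=\infty$.
\item[(c)] $\rho\equiv1$, and the graph is $s$-parabolic for some $1<s<\frac{pq}{q-p+1}$.
\end{enumerate}
\end{corollary}

A complete locally finite graph has no path of finite length. Thus (a) contains \eqref{old-volume} and the main theorem of \cite{GHHSp}. It also covers the degenerate potentials of \cite[Remark 6.18]{GHHS}. Part (b) contains \eqref{old-capacity}. Part (c) makes no assumption on the growth of balls. Example \ref{ex:strict} shows that \EL{} can hold while \eqref{old-volume} and \eqref{old-capacity} fail for every adapted metric.

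The idea of following a current along random paths, and the path energy $H$ used below, come from \cite{GHHS,GHHSp}. Those papers decompose the current of a Green function in a finite ball. We follow the current of the solution itself, whose flux grows along the path. The converse rests on a duality between edge functions and random paths, in the spirit of the duality for moduli in \cite{ADS}.

Section \ref{sec:prelim} contains two lemmas on paths. Theorems \ref{thm:liouville}, \ref{thm:exact} and \ref{thm:sub} are proved in Sections \ref{sec:liouville}, \ref{sec:exact} and \ref{sec:sub}. Section \ref{sec:tests} proves Corollary \ref{cor:tests} and gives examples. Section \ref{sec:manifold} treats classical solutions on manifolds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Profiles along a path}

Since $T=T_{\gamma,\omega}$ is nonincreasing and is constant on $(0,1]$,
\begin{equation}\label{dyadic}
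J(\gamma,\omega)<\infty\quad\Longleftrightarrow\quad\sum_{j\ge0}2^{j\alpha}T(2^j)^{p-\alpha}<\infty .
\end{equation}
Since $\alpha/(p-\alpha)=1/\beta$, we also have
\begin{equation}\label{tail}
J(\gamma,\omega)<\infty\quad\Longrightarrow\quad T(1)<\infty\ \text{ and }\ T(r)\le Cr^{-1/\beta}.
\end{equation}
Adding a finite initial segment to $\gamma$ does not affect the finiteness of $J$. It is therefore enough to check \EL{} on paths from one vertex.

A \emph{profile} is a strictly decreasing sequence $w=(w_n)_{n\ge0}$ of positive numbers. We write $\delta_n=w_n-w_{n+1}$ and
\[
A=\sum_{n\ge0}\omega(e_n)^p\delta_n^{1-p},\qquad H=\sum_{n\ge0}\ell_n^pw_n^q\delta_n^{1-p}.
\]
The finiteness of $A$ and $H$ is unchanged when $w$ is multiplied by a constant.

\begin{lemma}\label{lem:profile}
One has $J(\gamma,\omega)<\infty$ if and only if $A+H<\infty$ for some profile.
\end{lemma}

\begin{proof}
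Suppose that $A+H<\infty$ and $w_0=1$. For $j\ge0$, let $Q_j=\{n:2^{-j-1}<w_n\le2^{-j}\}$, and let $A_j,H_j$ be the parts of $A,H$ indexed by $Q_j$. Put $b=(p-1)/p$. Since $\sum_{Q_j}\delta_n\le2^{-j}$, H\"older's inequality gives
\[
W_j:=\sum_{Q_j}\omega(e_n)\le2^{-jb}A_j^{1/p},\qquad
L_j:=\sum_{Q_j}\ell_n\le C2^{j\kappa}H_j^{1/p}.
\]
Set $U_j=\sum_{i\ge j}W_i$, $S_j=1+\sum_{i\le j}L_i$ and $S_{-1}=0$. Convolution with a summable geometric sequence preserves $\ell^p$, so $(2^{jb}U_j)$ and $(2^{-j\kappa}S_j)$ belong to $\ell^p$. Moreover, $T(r)\le U_j$ for $r>S_{j-1}$, and $T(r)=0$ for $r>\sup_jS_j$. As $\kappa\alpha=b(p-\alpha)$, H\"older's inequality yields
\[
\alpha J\le\sum_jS_j^\alpha U_j^{p-\alpha}=\sum_j(2^{-j\kappa}S_j)^\alpha(2^{jb}U_j)^{p-\alpha}<\infty .
\]

Conversely, let $J<\infty$, and put
\[
\tau_j=T(2^j)+2^{-2j/\beta},\qquad t_j=(2^{-j}\tau_j)^{p/q},\qquad P_j=\{n:2^j\le s_n<2^{j+1}\}.
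\]
Then $\sum_{P_j}\omega(e_n)\le\tau_j$, $\sum_{P_j}\ell_n\le2^{j+1}$ and $t_{j+1}\le2^{-p/q}t_j$. Define
\[
\delta_n=t_j\bigl(\omega(e_n)/\tau_j+2^{-j}\ell_n+2^{-n}\bigr)\quad(n\in P_j),\qquad w_n=\sum_{k\ge n}\delta_k .
\]
We have $\sum_{P_j}\delta_n\le5t_j$, so $w_n\le Ct_j$ on $P_j$. Hence $P_j$ contributes to $A+H$ at most
\[
\tau_j^pt_j^{1-p}+C2^{jp}t_j^{q+1-p}=(1+C)2^{j\alpha}\tau_j^{p-\alpha}.
\]
This is summable by \eqref{dyadic}.
\end{proof}

For any profile, $\sum_{k<n}\delta_kw_k^{-1-\beta}\le\int_{w_n}^\infty t^{-1-\beta}dt=w_n^{-\beta}/\beta$. Applying H\"older's inequality to $n=\sum_{k<n}1$, we obtain
\begin{equation}\label{hardy}
n^pw_n^{q-p+1}\le\beta^{1-p}\sum_{k<n}w_k^q\delta_k^{1-p}.
\end{equation}

\subsection{Flows with sources}

The next lemma extends the random path representation of an acyclic flow \cite[Chapter 3]{LP} to flows with nonnegative divergence.

\begin{lemma}\label{lem:flow}
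Let $u:V\to\mathbb R$. Let $\theta\ge0$ be a function on ordered pairs of neighbors such that $\theta(x,y)>0$ only if $u(x)>u(y)$. Put $\theta^+(x)=\sum_y\theta(x,y)$ and $\theta^-(x)=\sum_y\theta(y,x)$. Assume that $\theta^-\le\theta^+<\infty$ and $\theta^+(o)>0$.

Then the Markov chain $(x_n)$ from $o$ with transition probabilities $\theta(x,y)/\theta^+(x)$ is defined for all times. The numbers
\[
I_n=\theta^+(o)\prod_{k=1}^n\frac{\theta^+(x_k)}{\theta^-(x_k)}
\]
are nondecreasing, and
\begin{equation}\label{marginal}
\EE\sum_{n\ge0}I_n\one_{\{x_n=x,\ x_{n+1}=y\}}\le\theta(x,y),\qquad x\sim y.
\end{equation}
\end{lemma}

\begin{proof}
A vertex entered by the chain has $\theta^+\ge\theta^->0$, so the chain continues and $I_n\ge I_{n-1}$. For a possible trajectory $o=x_0,\dots,x_n=x,x_{n+1}=y$, the product of its probability and $I_n$ is
\[
\theta(x,y)\prod_{k=1}^n\frac{\theta(x_{k-1},x_k)}{\theta^-(x_k)} .
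\]
Consider the backward chain from $x$, which jumps from $z$ to $z'$ with probability $\theta(z',z)/\theta^-(z)$ and is killed where $\theta^-=0$. The sum of the last product over all $n$ and all trajectories is the expected number of its visits to $o$. This is at most one, because $u$ increases strictly along the backward chain.
\end{proof}

\section{Proof of Theorem \ref{thm:liouville}}\label{sec:liouville}

Let $0\le u\not\equiv0$ solve \eqref{main}, and let $0\le\omega\in\ell^p(E,\mu)$. We shall find a path with $J(\gamma,\omega)<\infty$.

With $\theta(x,y)=\mu_{xy}(u(x)-u(y))_+^{p-1}$, inequality \eqref{main} reads
\begin{equation}\label{gain}
\theta^+-\theta^-\ge\nu u^q .
\end{equation}
Since $\sigma\not\equiv0$, the function $u$ is not constant. Start the chain of Lemma \ref{lem:flow} at a vertex where $\theta^+>0$. Define a random profile by
\[
d_n=u(x_n)-u(x_{n+1}),\qquad\delta_n=d_nI_n^{-1/(p-1)},\qquad w_n=\sum_{k\ge n}\delta_k .
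\]
Since $\delta_n^{1-p}=I_nd_n^{1-p}$, estimate \eqref{marginal} gives
\[
\EE A\le\sum_e\mu_e\omega(e)^p<\infty .
\]

The monotonicity of $I_n$ gives $w_n\le u(x_n)I_n^{-1/(p-1)}$. Therefore
\[
H\le\sum_{n\ge0}I_n^{-\beta}\,\ell_n^pu(x_n)^qd_n^{1-p}.
\]
The number $I_n$ is determined by $x_0,\dots,x_n$. By \eqref{adapted} and \eqref{gain},
\[
\EE\bigl[\ell_n^pu(x_n)^qd_n^{1-p}\bigm|x_0,\dots,x_n\bigr]
\le\frac{\nu(x_n)u(x_n)^q}{\theta^+(x_n)}\le1-\frac{\theta^-(x_n)}{\theta^+(x_n)} .
\]
For $n\ge1$, the right-hand side equals $(I_n-I_{n-1})/I_n$. Hence
\[
\EE H\le I_0^{-\beta}+\EE\sum_{n\ge1}\frac{I_n-I_{n-1}}{I_n^{1+\beta}}
\le I_0^{-\beta}+\int_{I_0}^\infty\frac{dt}{t^{1+\beta}}<\infty .
\]
By Lemma \ref{lem:profile}, $J(\gamma,\omega)<\infty$ almost surely. As $\omega$ was arbitrary, \EL{} fails. \qed

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

In this section, graphs are locally finite and lengths are positive and symmetric. We first turn the failure of \EL{} into a random path with a profile.

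\begin{lemma}\label{lem:dual}
Suppose that \EL{} fails, and let $o\in V$. There are $N<\infty$ and a random pair $(\gamma,w)$, consisting of a path from $o$ and a profile with $w_0=1$, such that
\begin{equation}\label{plan}
H\le N\ \text{ a.s.},\qquad \EE c_e\le N\mu_e\ \ (e\in E),\qquad\text{where } c_e=\sum_{n:\,e_n=e}\delta_n^{1-p}.
\end{equation}
\end{lemma}

\begin{proof}
The pairs $(\gamma,w)$ with $x_0=o$ and $1=w_0\ge w_1\ge\dots\ge0$ form a compact metrizable space in the product topology. Extend $H$ and $c_e$ to this space by the conventions $0^{1-p}=\infty$ and $0\cdot\infty=0$. Restricting the sums to $n\le k$ and replacing $\delta_n^{1-p}$ by $\min\{\delta_n^{1-p},k\}$ gives continuous functions $H^{(k)}\uparrow H$ and $c_e^{(k)}\uparrow c_e$. In particular, $K_N=\{H\le N\}$ is compact. It is nonempty for large $N$, by Lemma \ref{lem:profile} with $\omega=0$.

If a probability measure on some $K_N$ satisfies $\EE c_e\le N\mu_e$ for all $e$, then all $\delta_n$ are almost surely positive, and we are done. Suppose that there is no such measure.

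For each large $N$, the weakly closed sets $\{\PP:\EE c_e^{(k)}\le N\mu_e\}$ of probability measures on $K_N$ then have empty intersection. By compactness, there are $k$ and a finite set $F\subset E$ such that the compact convex set of all vectors $(\EE c^{(k)}_e/\mu_e)_{e\in F}$ misses $(-\infty,N]^F$. Separate these two sets by a hyperplane and apply the result to Dirac measures. This gives numbers $a_{N,e}\ge0$, vanishing outside $F$, such that
\[
\sum_ea_{N,e}=1,\qquad\sum_ea_{N,e}\,c_e/\mu_e\ge N\quad\text{on }K_N.
\]

For a large $j_0$, define $\omega$ by $\mu_e\omega(e)^p=\sum_{j\ge j_0}2^{-j}a_{4^j,e}$. Then $\omega\in\ell^p(E,\mu)$, and $A=\sum_e\omega(e)^pc_e\ge2^j$ on $K_{4^j}$ for all $j\ge j_0$. Thus $A=\infty$ whenever $H<\infty$. By Lemma \ref{lem:profile}, \EL{} holds, which is a contradiction.
\end{proof}

If the profile is a function of the current vertex, a random path produces a solution.

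\begin{lemma}\label{lem:super}
Let $v$ be a function on a locally finite graph with lengths $\rho'$. Let $\gamma$ be a random path from a fixed vertex such that, almost surely, $w_n=v(x_n)$ is a profile with $H\le N$. Then the edges used with positive probability admit weights
\[
0<\mu'_e\le2\,\PP(e\in\gamma)\,|\nabla_ev|^{1-p}
\]
for which a constant multiple of $v$ is a positive solution of \eqref{dominated} on the graph formed by these edges.
\end{lemma}

\begin{proof}
Let $h_n=\ell_n^pw_n^q\delta_n^{1-p}$ and $h_{-1}=F_{-1}=0$. Put
\[
F_n=1+\frac1{2N}\sum_{k=0}^n(h_k+h_{k-1})\in[1,2],\qquad
\mu'_e=\EE\sum_nF_n\delta_n^{1-p}\one_{\{e_n=e\}} .
\]
The path uses no edge twice, so $\mu'$ obeys the stated bound. At every vertex $x$ of the new graph,
\[
-\mu'(x)\Delta'_pv(x)=\EE\sum_n\one_{\{x_n=x\}}(F_n-F_{n-1})
\ge\frac1{2N}\,\EE\sum_n\one_{\{x_n=x\}}(h_n+h_{n-1}).
\]
By the symmetry of $\rho'$ and the inequality $w_n\le w_{n-1}$,
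\[
\mu'(x)\sigma'(x)v(x)^q\le\EE\sum_n\one_{\{x_n=x\}}(F_nh_n+F_{n-1}h_{n-1}).
\]
Hence $-\Delta_p'v\ge\sigma'v^q/(4N)$, and $(4N)^{-1/(q-p+1)}v$ solves \eqref{dominated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
If $\omega$ verifies \EL{} on $V$, then $\omega\circ\pi$ verifies it on any dominated graph. Thus (I) implies (II) by Theorem \ref{thm:liouville}. Clearly (II) implies (III).

Suppose that (I) fails, and take $(\gamma,w)$ from Lemma \ref{lem:dual}. We make two changes, each of which preserves \eqref{plan} with a larger $N$. First, for $n\ge1$, replace $w_n$ by the first rational number, in a fixed enumeration, that lies in
\[
\bigl[w_n,\ w_n+\min\{w_n,\delta_{n-1}/2\}\bigr].
\]
This at most doubles each $w_n$ and at most halves each $\delta_n$. Now $z_n=(x_n,w_n)$ takes countably many values. Second, choose finite sets $Z_n$ with $\PP(z_n\notin Z_n)\le2^{-n-2}$, and condition on the event that $z_n\in Z_n$ for all $n$. This event has probability at least $1/2$.

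The sequences $(z_0,\dots,z_n)$ of positive probability form a locally finite tree, in which each sequence is joined to its one-step extensions. Define $\pi$ and $v$ on the tree by $\pi(z_0,\dots,z_n)=x_n$ and $v(z_0,\dots,z_n)=w_n$. Our random pair is a random ray of the tree, and Lemma \ref{lem:super} applies to it. We obtain a positive solution for weights $\mu'$ with
\[
\sum_{\pi(e')=e}\mu'_{e'}\le2\,\EE c_e\le2N\mu_e .
\]
Dividing $\mu'$ by $2N$ does not change \eqref{dominated} and makes the tree dominated. Thus (III) fails.
\end{proof}

\section{Proof of Theorem \ref{thm:sub}}\label{sec:sub}

Different paths in Lemma \ref{lem:dual} may assign different values to the same vertex. On a subnetwork we need a single value. We obtain it from a network in which an edge conducts only when the voltage drop exceeds a threshold.

\subsection{Proof of part (i)}

Take $(\gamma,w)$ from Lemma \ref{lem:dual}. By \eqref{hardy},
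\begin{equation}\label{decay}
w_n\le C(n+2)^{-1/\kappa},\qquad n\ge0.
\end{equation}
Choose $\kappa'$ with $\kappa<\kappa'<(q'-p+1)/p$, and put $\varepsilon=2^{-4-2\kappa'}$. For $v:V\to[0,1]$, set
\[
\theta(x,y)=\mu_{xy}\bigl(v(x)-v(y)-\varepsilon v(x)^{1+\kappa'}\bigr)_+^{p-1},\qquad D=\theta^+-\theta^- .
\]

\emph{Step 1: a finite problem.}
Let $\Omega\ni o$ be finite, and prescribe $v(o)=1$ and $v=0$ outside $\Omega$. By Brouwer's theorem, the map
\[
v(x)\longmapsto\min\{1,(v(x)-D(x))_+\},\qquad x\in\Omega\setminus\{o\},
\]
has a fixed point $v$. We always have $D\le0$ where $v=0$ and $D\ge0$ where $v=1$. Hence the fixed point satisfies $D=0$ on $\Omega\setminus\{o\}$. Put $I=\theta^+(o)$. Summing $D$ over $\{v>t\}$ gives
\begin{equation}\label{flux}
\sum_{v(x)>t\ge v(y)}\theta(x,y)=I,\qquad0<t<1 .
\end{equation}

The \emph{range} of an edge $\{x,y\}$ with $v(x)\ge v(y)$ is the interval $[v(y),v(x)]$. Call the edge \emph{steep} if $v(x)-v(y)\ge2\varepsilon v(x)^{1+\kappa'}$. In that case $\mu_e|\nabla_ev|^{p-1}\le2^{p-1}\theta(x,y)$. Let $R_j=[2^{-j-1},2^{-j}]$. For a steep edge $e$, let $f_j(e)$ be the length of the part of its range that lies in $R_j$. Put $f_j(e)=0$ on all other edges. Integrating \eqref{flux} over $R_j$ gives
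\begin{equation}\label{level}
\sum_e\mu_ef_j(e)^p\le C2^{-j}I .
\end{equation}

\emph{Step 2: a lower bound for $I$.}
By \eqref{plan} and $\delta_n\le1$, the path $\gamma$ almost surely uses each edge finitely often, so it leaves $\Omega$. Hence $n_j=\min\{n:v(x_n)\le2^{-j}\}$ is bounded in $j$. Since $n_0=0$, one of the events
\[
G_j=\bigl\{n_j+1\ge2^{j\kappa'},\ \ n_{j+1}+1<2^{(j+1)\kappa'}\bigr\},\qquad j\ge0,
\]
occurs almost surely.

On $G_j$, put $m=(n_j-1)_+$. The ranges of the edges $e_n$, $m\le n<n_{j+1}$, cover $R_j$. If an edge is not steep and its range meets $R_j$, then its upper value is at most $2^{1-j}$. Such edges therefore cover a total length of at most
\[
2^{(j+1)\kappa'}\cdot2\varepsilon\,2^{(1-j)(1+\kappa')}=2^{-j-2}.
\]
Thus $\sum_{n\ge m}f_j(e_n)\ge2^{-j-2}$. By H\"older's inequality and \eqref{decay}, on $G_j$ we have
\[
2^{-(j+2)p}\le w_m^{p-1}\sum_nf_j(e_n)^p\delta_n^{1-p}
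\le C2^{-j(p-1)\kappa'/\kappa}\sum_ef_j(e)^pc_e .
\]
Markov's inequality, \eqref{plan} and \eqref{level} give
\[
\PP(G_j)\le C\,I\,2^{-j(p-1)(\kappa'/\kappa-1)} .
\]
Summing over $j$ yields $I\ge c>0$, with $c$ independent of $\Omega$.

\emph{Step 3: the subnetwork.}
Let $\Omega\uparrow V$, and pass to a subsequence along which $v$ converges pointwise. By local finiteness, the limit satisfies $D=0$ off $o$, $\theta^-(o)=0$ and $\theta^+(o)\ge c$. Lemma \ref{lem:flow} gives a new random path $\gamma$ with
\[
\PP(e\in\gamma)\le c^{-1}\mu_e|\nabla_ev|^{p-1}.
\]
Along this path, $w_n=v(x_n)$ is a profile with $\delta_n\ge\varepsilon w_n^{1+\kappa'}$. Since $a:=q'-p(1+\kappa')>-1$,
\[
\sum_nw_n^{q'}\delta_n^{1-p}\le\varepsilon^{-p}\sum_nw_n^a\delta_n\le\varepsilon^{-p}\int_0^1\max\{1,t^a\}\,dt<\infty .
\]
Lemma \ref{lem:super}, with $q'$ in place of $q$, gives a positive solution for weights $\mu'\le2\mu/c$. Multiplying $\mu'$ by $c/2$ completes the proof. \qed

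\subsection{Proof of part (ii)}

Let $p=2$, $\eta_0=1$ and $\eta_k=2^{-k}\eta_{k-1}$. For $k\ge1$ and $1\le i\le2^k$, choose even integers $L_{k,i}\ge2$, and define $t_{k,i}$ by
\[
L_{k,i}^2\,t_{k,i}^{q-1}=k^{-q}.
\]
We let $L_{k,i}$ grow so fast that $t_{k,i}$ is at least $4^k$ times its successor in lexicographic order.

A \emph{block} of generation $k$ has an entrance vertex and a hub, joined by $2^k$ internally disjoint \emph{lanes}. Lane $i$ consists of $L_{k,i}$ edges in series, each of weight $\eta_kL_{k,i}/t_{k,i}$. The hub also has $2^k$ \emph{exit} edges. Exit $i$ has weight $\eta_k/t_{k,i}$ and ends at the entrance of its own block of generation $k+1$. Starting from one block of generation $1$, we obtain a locally finite graph. It has $1/\eta_{k-1}$ hubs and $1/\eta_k$ exits in generation $k$.

\emph{Condition \EL{} fails.}
Start at the first entrance. In each block, choose $i$ uniformly at random, and follow lane $i$ and then exit $i$. Let the profile equal $4t_{k,1}$ at the entrance and $(3-n/L_{k,i})t_{k,i}$ after $n\ge1$ steps of the lane. An edge $e$ of generation $k$ is used with probability $\eta_k$, and the drop across it is at least $\eta_k/\mu_e$. Hence $\EE A\le\sum_e\mu_e\omega(e)^2$ for every $\omega$. Generation $k$ contributes at most
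\[
C\bigl(t_{k,1}^{q-1}+L_{k,i}^2t_{k,i}^{q-1}\bigr)\le Ck^{-q}
\]
to $H$. Lemma \ref{lem:profile} shows that \EL{} fails.

\emph{No subnetwork has a positive solution.}
Suppose that a subnetwork $(V',\mu')$ has one. Then it is non-parabolic, and by \cite[Theorem 1.3]{GHHS} its Green function $g$ with a fixed pole satisfies $\sum_xg(x)^q\mu'(x)<\infty$. Apply Lemma \ref{lem:flow} to $\theta(x,y)=\mu'_{xy}(g(x)-g(y))_+$, starting at the pole. Here $I_n\ge1$. With the profile $w_n=g(x_n)$, we get
\begin{equation}\label{greenpath}
\PP(e\in\gamma)\le\mu_e|\nabla_eg|,\qquad\EE H\le\sum_xg(x)^q\mu'(x)<\infty .
\end{equation}
The path is self-avoiding, and every exit is a bridge. Hence there is $k_0$, depending only on the pole, such that in each generation $k\ge k_0$ the path traverses exactly one lane and one exit, both in the forward direction.

Suppose that lane $i$ of such a generation, with hub $z$, is used with probability $P>0$. By \eqref{greenpath}, the value of $g$ at its midpoint is at least $g(z)+Pt_{k,i}/(2\eta_k)$. Apply \eqref{hardy} to the first half of the lane. Whenever the lane is used, it contributes to $H$ at least
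\begin{equation}\label{lane}
c\,k^{-q}\max\{g(z)/t_{k,i},\ P/\eta_k\}^{q-1}.
\end{equation}

At a hub $z\in V'$, call lane $i$ \emph{costly} if $g(z)\ge2^kt_{k,i}$, and call exit $i$ \emph{closed} if $g(z)\le2^{-k}t_{k,i}$. Since $H<\infty$ almost surely, \eqref{lane} shows that only finitely many costly lanes are used. A closed exit of generation $k\ge k_0$ is used with probability at most $2^{-k}\eta_k$. By the Borel--Cantelli lemma, only finitely many closed exits are used. So there are $k_1\ge k_0$ and an event $F$ of positive probability on which no costly lane and no closed exit of generation $k\ge k_1$ is used.

For $k\ge k_1$, consider the hubs $z$ of generation $k$ with $\PP(F\cap\{z\in\gamma\})>0$. Let $m_k$ be their number, and let $n_k\ge1$ be the number of their lanes that are not costly. By the spacing of the $t_{k,i}$, at each hub at most one index has neither a costly lane nor a closed exit. Counting the exits that are not closed, we find
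\[
m_{k+1}\le(2^km_k-n_k)+m_k .
\]
Since $\eta_{k-1}m_k\le1$, the numbers $y_k=\eta_kn_k$ satisfy
\[
y_k\le\eta_{k-1}m_k-\eta_km_{k+1}+2^{-k},
\]
and so $\sum_ky_k<\infty$.

On the other hand, the probabilities of these $n_k$ lanes add up to at least $\PP(F)$. By \eqref{lane} and the convexity of $P\mapsto P^q$,
\[
\infty>\EE H\ge c\,\PP(F)^q\sum_{k\ge k_1}k^{-q}y_k^{1-q}.
\]
H\"older's inequality now gives
\[
\sum_{k\ge k_1}\frac1k\le\Bigl(\sum_{k\ge k_1}k^{-q}y_k^{1-q}\Bigr)^{1/q}\Bigl(\sum_{k\ge k_1}y_k\Bigr)^{1-1/q}<\infty,
\]
which is false. \qed

\section{Volume, capacity and parabolicity}\label{sec:tests}

The paths contained in finite sets form a null family, as any strictly positive $\omega_0\in\ell^p(E,\mu)$ shows. Null families may be ignored when checking \EL, since $\omega_0$ can be added to $\omega$.

\begin{proof}[Proof of Corollary \ref{cor:tests}]
Parts (a) and (b) use the same construction. Suppose that functions $\omega_j\ge0$ and numbers $C_j>0$ satisfy
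\begin{equation}\label{scales}
\sum_e\mu_e\omega_j(e)^p\le C_j,\qquad T_{\gamma,\omega_j}(2^j)\ge1,\qquad\sum_{j\ge0}2^{jp}C_j^{-\beta}=\infty,
\end{equation}
where the middle inequality holds for all paths from $o$ outside a null family. Put $a_j=2^{jp}C_j^{-\beta}$ and $S_j=a_0+\dots+a_j$. Define $\lambda_j$ by $2^{j\alpha}\lambda_j^{p-\alpha}=a_j/S_j$. Then $\lambda_j^pC_j=a_jS_j^{-1-1/\beta}$. By the Abel--Dini theorem,
\[
\sum_j\lambda_j^pC_j<\infty,\qquad\sum_j2^{j\alpha}\lambda_j^{p-\alpha}=\infty .
\]
Hence $\omega=(\sum_j\lambda_j^p\omega_j^p)^{1/p}$ gives \EL, by \eqref{dyadic}.

For (a), let $B=B_{2^{j+1}}$, and take
\[
\omega_j(\{x,y\})=2^{-j}\max\{\rho(x,y)\one_B(x),\rho(y,x)\one_B(y)\},\qquad C_j=2^{-jp}\nu(B).
\]
The first condition in \eqref{scales} follows from \eqref{adapted}. The divergence of the integral gives the third, and also $C_j<\infty$. On a path of infinite length, the intervals $[s_n-\ell_n,s_n]$ cover $[2^j,2^{j+1}]$. Those that meet this interval have $s_n\ge2^j$ and $x_n\in B$. This gives the second condition.

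For (b), take $C_j=1+\capacity_p(B_{2^j})$ and $\omega_j=|\nabla f_j|$, where $f_j$ is admissible for this capacity and has energy at most $C_j$. The third condition in \eqref{scales} is clear if the capacities are bounded. Otherwise the graph is not $p$-parabolic, the capacities are bounded below, and the condition follows from the integral. A path not contained in a finite set has infinite length. At the first $n$ with $s_n\ge2^j$ we have $f_j(x_n)=1$, and later the path leaves the support of $f_j$. This gives the second condition.

For (c), choose finitely supported $f_j$ with $f_j(o)=1$ and $\|\nabla f_j\|_{\ell^s(E,\mu)}\le2^{-j}$. The function $\xi=\sum_j|\nabla f_j|$ lies in $\ell^s(E,\mu)$. Every path from $o$ not contained in a finite set has infinite $\xi$-length. Put $\omega=\xi^{s/p}$, and suppose that $J(\gamma,\omega)<\infty$ for such a path. If $s\le p$, then $\sum_n\xi(e_n)\le T(1)^{p/s}<\infty$. If $s>p$, then H\"older's inequality and \eqref{tail} give
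\[
\sum_{2^j\le s_n<2^{j+1}}\xi(e_n)\le2^{j(1-p/s)}T(2^j)^{p/s}\le C2^{j\left(1-\frac{pq}{s(q-p+1)}\right)},
\]
which is summable in $j$. Both cases contradict the infinite $\xi$-length.
\end{proof}

In the following examples, $p=2$, all edge weights equal one, and $\sigma\equiv\rho\equiv1$.

\begin{example}\label{ex:strict}
Take a ray $z_0\sim z_1\sim\cdots$, and attach to each $z_n$ a full binary tree of depth $n$. To every vertex of the resulting tree, glue a copy of $\mathbb Z^d$, $d\ge3$, by its origin.

This graph has bounded degree, so every adapted length function is bounded. For large $r$, an adapted ball $B_r$ therefore contains the origins of at least $2^{cr}$ lattices. Each of them contributes a fixed positive amount to its capacity. Thus \eqref{old-volume} and \eqref{old-capacity} fail for every $q>1$ and every adapted metric.

Nevertheless, \EL{} holds for $1<q\le d/(d-2)$. By Corollary \ref{cor:tests}(a), some $\omega_*$ verifies it on $\mathbb Z^d$. Put $2^{-i}\omega_*$ on the $i$th lattice and $1/(n+1)$ on $\{z_n,z_{n+1}\}$, and add a strictly positive square-summable function. A path of finite length for this edge function visits each vertex finitely often and meets only finitely many $z_n$. It therefore stays in one lattice from some time on, and $J=\infty$.
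\end{example}

\begin{example}
Consider an infinite connected tangency graph of a sphere packing in $\mathbb R^d$, $d\ge3$, with bounded degree and finitely many accumulation points. Such a graph is $d$-parabolic \cite{BC}. By Corollary \ref{cor:tests}(c), $-\Delta u\ge u^q$ has no positive solution on it for $1<q<d/(d-2)$, whatever its volume growth.
\end{example}

\begin{example}
The branching-ruin number \cite{CKS} of a locally finite rooted tree is
\[
b=\sup\Bigl\{\lambda>0:\ \inf_\Pi\sum_{e\in\Pi}|e|^{-\lambda}>0\Bigr\}.
\]
Here $|e|\ge1$ is the depth of $e$, and $\Pi$ runs over the cutsets separating the root from infinity. If $1<b<\infty$, then
\[
q_*=\frac{b+1}{b-1}.
\]

Indeed, for $\lambda>b$ choose cutsets $\Pi_k$ with $\sum_{e\in\Pi_k}|e|^{-\lambda}\le2^{-k}$. Let $\omega(f)^2$ be the sum of $|e|^{-\lambda-1}$ over all $k$ and all $e\in\Pi_k$ equal to $f$ or descending from it. Then $\omega\in\ell^2$. A path from the root that is not contained in a finite set crosses every $\Pi_k$. Hence $T(n/2)\ge\frac12n^{(1-\lambda)/2}$ for arbitrarily large $n$. By \eqref{tail}, \EL{} holds for $q<(\lambda+1)/(\lambda-1)$.

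For $1<\lambda<b$, the max-flow min-cut theorem \cite[Chapter 3]{LP} gives a random ray with $\PP(e\in\gamma)\le C|e|^{-\lambda}$. With $w_n=(n+1)^{1-\lambda}$, we have $\EE A\le C\sum_e\omega(e)^2$ for every $\omega$. Moreover, $H<\infty$ when $q>(\lambda+1)/(\lambda-1)$. So \EL{} fails for these $q$.
\end{example}

\section{Classical solutions on manifolds}\label{sec:manifold}

The proof of Theorem \ref{thm:liouville} has a continuous version, with gradient lines in place of the Markov chain. We give it for $p=2$ and classical solutions, which is the setting of the conjecture in \cite{GSV}. We do not treat the weak solutions allowed in \cite{QS}. A unit-speed $C^1$ curve $\gamma:[0,L)\to M$, $L\le\infty$, is \emph{divergent} if it eventually stays outside every compact set.

\begin{theorem}
Let $M$ be a connected Riemannian manifold without boundary, not necessarily complete, and let $q>1$. Suppose that a Borel function $0\le\omega\in L^2(M)$ satisfies
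\begin{equation}\label{curve}
\int_0^Lr^{\frac2q-1}\Bigl(\int_r^L\omega(\gamma(s))\,ds\Bigr)^{2-\frac2q}dr=\infty
\end{equation}
for every divergent curve. Then $-\Delta u\ge u^q$ has no positive $C^2$ solution.
\end{theorem}

\begin{proof}
By enlarging $\omega$, we may assume that it is bounded below by a positive continuous function. A positive solution $u$ is not constant, so some level set of $u$ contains a hypersurface $\Sigma$ on which $\nabla u\ne0$. Let $\phi_t(z)$, $0\le t<t^*(z)$, be the maximal forward flow of $-\nabla u$ from $z\in\Sigma$.

The map $(z,t)\mapsto\phi_t(z)$ is injective, because $u$ decreases strictly along the flow. By Liouville's formula, its Jacobian $I>0$ satisfies $\partial_tI=-I\Delta u\ge Iu^q$. By the change of variables formula, there is $z$ with $\int_0^{t^*}\omega^2I\,dt<\infty$.

Since $I$ increases, this trajectory spends finite time in each compact set. It is maximal and its speed is bounded on compact sets, so it is divergent. Along it, put
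\[
w(t)=\int_t^{t^*}\frac{|\nabla u|^2}{I}\,d\tau\le\frac uI .
\]
In the arc length parameter $s$ we have $|dw/ds|=|\nabla u|/I$. Hence
\[
\int_0^L\frac{\omega^2+w^q}{|dw/ds|}\,ds=\int_0^{t^*}(\omega^2+w^q)I\,dt
\le\int_0^{t^*}\omega^2I\,dt+\int_0^{t^*}\frac{\partial_tI}{I^q}\,dt<\infty .
\]
The first half of the proof of Lemma \ref{lem:profile} applies with the sums over $Q_j$ replaced by integrals over $\{2^{-j-1}<w/w(0)\le2^{-j}\}$. It shows that the integral in \eqref{curve} is finite, which is a contradiction.
\end{proof}

\end{document}
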